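\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\K}{\mathbb{K}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\SSS}{\mathfrak{S}}
\newcommand{\J}{\mathcal{J}}
\DeclareMathOperator*{\E}{\mathbb{E}}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\vol}{vol}

\begin{document}
\title{A short proof of Birch's theorem in function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of Lee's asymptotic formula for the number of
$\Fq[t]$-points on a complete intersection of forms of degree $d$, in
characteristic greater than $d$. The geometry of numbers is replaced by the
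concavity of a sequence of ranks, and the minor arcs are treated by counting a
set of matrices in two ways. No Diophantine approximation is needed, and all
character sums are finite. The saving in the exponent of the error term is four
times Lee's. Weak approximation follows by the same argument.
\end{abstract}
\maketitle

\section{Introduction}

Birch \cite{birch} showed that a system of forms of equal degree in sufficiently
many variables has the expected number of integer zeros in a large box. Lee
\cite{lee} proved the analogue over $\Fq[t]$, with an explicit error term. The
purpose of this paper is to give a simpler proof of Lee's theorem.

Let $s>R\geq1$ and $d\geq2$, and let $p$ be the characteristic of $\Fq$. Let
$F=(F_1,\dots,F_R)$ be forms of degree $d$ in $s$ variables over $\Fq[t]$, and
let $X$ be the affine variety
\[F_1(x)=\dots=F_R(x)=0.\]
Write $\Sing X$ for the set of points of $X$ at which the $R\times s$ Jacobian
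matrix $\nabla F$ has rank less than $R$. All dimensions are affine. For a
positive integer $P$, let $\rho(P)$ be the number of points of $X$ whose
coordinates are polynomials of degree less than $P$.

Put $\K=\Fq(t)$. For a place $w$ of $\K$, let $\K_w$ be the completion, $\Oo_w$
its ring of integers, and $|w|$ the size of the residue field. As uniformiser
$\pi_w$ we take a monic irreducible polynomial if $w$ is finite, and $1/t$ if
$w=\infty$. Let $\ord$ be the extension of the degree to $\K_\infty$, and give
$\T=\{\xi\in\K_\infty:\ord\xi<0\}$ volume $1$. The singular series and singular
integral are the densities
\begin{align*}
\SSS&=\prod_{w\neq\infty}\ \lim_{j\to\infty}|w|^{-j(s-R)}\,
 \#\{x\bmod \pi_w^j:F(x)\equiv0\bmod \pi_w^j\},\\
\J&=\lim_{j\to\infty}q^{Rj}\vol\{\xi\in\T^s:\ord F_i(\xi)<-j\text{ for all }i\}.
\end{align*}
These are the constants of \cite[\S\S7--8]{lee}.

\begin{thm}\label{thm:main}
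Write
\[k=s-\dim\Sing X-R(R+1)(d-1)2^{d-1},\qquad\delta=\frac{k}{2^{d-1}R(d-1)},\]
and suppose that $k\geq1$ and $p>d$. Then the limits above exist, the product
converges absolutely, and
\[\rho(P)=q^{P(s-Rd)}\bigl(\SSS\J+O(q^{-\delta P})\bigr).\]
The implied constant depends only on $q$ and $F$. If $X$ has a non-singular
point over every $\K_w$, then $\SSS>0$ and $\J>0$.
\end{thm}

Lee's main result \cite[Theorem 1.1]{lee} is this statement with $\delta/4$ in
place of $\delta$. There is one point to note about its hypothesis. In
\cite{lee}, $\Sing X$ is identified with Birch's locus $V^*$ of all $x$, on $X$
or not, at which $\nabla F(x)$ has rank less than $R$. These sets can differ
when $R\geq2$. For the pair $\sum x_i^2$, $\sum a_ix_i^2$ with distinct $a_i$,
the first is the origin and the second is the union of the coordinate axes. The
argument of \cite[\S3]{lee} applies to $V^*$, and the theorem is quoted in that
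form in \cite[\S2]{bvy}. We prove it as stated, with $\Sing X$. Since
$\Sing X\subseteq V^*$, both readings are covered.

The same estimates give weak approximation.

\begin{thm}\label{thm:wa}
Suppose that $k\geq1$ and $p>d$, and that $X$ has a non-singular point over
every $\K_w$. Let $\Sigma$ be a finite set of places, and for $w\in\Sigma$ let
$z_w\in X(\K_w)$ be non-singular. Then there are points of $X(\K)$ arbitrarily
close to all the $z_w$ simultaneously.
\end{thm}

Lee deduces weak approximation for non-singular $X$ from his asymptotic
formula, which requires $k\geq1$. His statement \cite[Theorem 1.2]{lee} also
allows $s=R(R+1)(d-1)2^{d-1}$, a case about which we make no claim.

The closest earlier work is that of Hase-Liu \cite{hl1,hl2} on smooth
hypersurfaces; see also Sawin \cite{sawin}. From it we take the use of linear
functionals as frequencies, and the treatment of the major arcs at all places
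together (\S\S2, 4 and 6). The paper \cite{hl2} needs only quadratically many
variables, but it requires $q$ to be large and rests on the cohomological
estimates of Deligne and Katz. Browning, Vishe and Yamagishi \cite{bvy} treat
smooth systems with constant coefficients, again for large $q$. These results do
not contain Theorem \ref{thm:main}.

Our simplifications concern the minor arcs, and there are two of them. The first
is the proof of Davenport's shrinking lemma. Over function fields this has been
derived from successive minima and dual lattices \cite{lee,bs}, or from the
Beauville--Laszlo theorem and Harder--Narasimhan slopes \cite{hl1}. Over the
integers, Bernert \cite{bernert} has given an elementary proof by the pigeonhole
principle. Here the lemma reduces to the fact that a symmetric concave sequence
increases towards its middle (Lemma \ref{lem:weyl}).

The second is that we do not estimate an exponential sum in terms of a rational
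approximation to its frequency. We attach to each frequency a finite space $L$
of vectors, and ask whether $L$ spans $R$-dimensional space. This dichotomy is
the one used by Dietmann \cite{dietmann} and Schindler \cite{schindler}. If $L$
does not span, the sum is small. The frequencies for which it does span are
counted directly (Lemma \ref{lem:count}), which replaces Dirichlet's theorem and
the pruning of arcs. The count carries a weight $|L|^R$ at no extra cost, and
this weight is what lets us use $\Sing X$ in place of $V^*$. The resulting
estimate also gives the convergence of $\SSS$ and $\J$.

The plan is as follows. In \S2 we write $\rho(P)$ as a finite sum of exponential
sums, which we bound in \S3. The major and minor arcs are defined in \S4 and
treated in \S\S5--6. In \S7 we identify the main term and prove it positive, and
in \S8 we deduce the theorems. The only outside results used are the dimension
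theorem, B\'ezout's inequality and Hensel's lemma, each stated where it is
needed.

\section{The Hardy--Littlewood method over function fields}

We assume throughout that $k\geq1$ and $p>d$, and put $\sigma=\dim\Sing X$.
Implied constants depend only on $q$ and $F$; in particular they are independent
of $P$. The symbol $\E$ denotes an average over a finite set, and $\psi$ is a
fixed non-trivial additive character of $\Fq$.

Write $t=u/v$, and let $B_n$ be the space of binary forms of degree $n$ in $u,v$
over $\Fq$, with $B_n=0$ for $n<0$. Let $\Delta$ be the largest degree of a
coefficient of $F$, and put
\[G=v^\Delta F,\qquad e=P-1,\qquad N=de+\Delta.\]
The coefficients of $G$ lie in $B_\Delta$, so $G$ maps $B_e^s$ to $B_N^R$.
Multiplication by $v^e$ identifies the polynomials of degree less than $P$ with
$B_e$. Hence $\rho(P)$ is the number of zeros of $G$ in $B_e^s$. We regard $X$
as the zero set of $G$ over an algebraic closure $\Omega$ of $\Fq(u,v)$, which
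does not change $\sigma$.

The letter $\alpha$ always denotes an $\Fq$-linear map $B_N^R\to\Fq$. Define
\[S(\alpha)=\E_{x\in B_e^s}\psi\bigl(\alpha(G(x))\bigr).\]
Put $c=\Delta-d+1$, so that $N+1=dP+c$. By orthogonality,
\begin{equation}\label{eq:orth}
\sum_\alpha S(\alpha)=q^{R(N+1)-sP}\rho(P)=q^{Rc}q^{-P(s-Rd)}\rho(P).
\end{equation}

\section{Weyl's inequality}

Let $\Gamma(x_1,\dots,x_d)$ be the $d$-fold difference of $G$ with increments
the vectors $x_1,\dots,x_d$. It is symmetric and multilinear, with coefficients
in $B_\Delta$. Write
\[\Gamma(x_1,\dots,x_d)=\Psi(x_1,\dots,x_{d-1})\,x_d,\]
where $\Psi$ is an $R\times s$ matrix. Then $\Psi(x,\dots,x)=(d-1)!\,\nabla
G(x)$. Fix $\alpha$. For non-negative integers $a_1,\dots,a_d$ with sum $de$,
put
\[W(a_1,\dots,a_d)=\E_{x_1\in B_{a_1}^s}\cdots\E_{x_d\in B_{a_d}^s}
\psi\bigl(\alpha(\Gamma(x_1,\dots,x_d))\bigr).\]
This is symmetric in the $a_i$. Averaging over $x_d$ first shows that it is the
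proportion of $(x_1,\dots,x_{d-1})$ for which
$\alpha(\Gamma(x_1,\dots,x_{d-1},\cdot))$ vanishes on $B_{a_d}^s$.

\begin{lem}\label{lem:weyl}
For all non-negative integers $a_1,\dots,a_d$ with sum $de$, we have
\[|S(\alpha)|^{2^{d-1}}\leq W(e,\dots,e)\leq W(a_1,\dots,a_d).\]
\end{lem}

\begin{proof}
The first inequality is Weyl differencing. Squaring and applying the
Cauchy--Schwarz inequality repeatedly gives
\[|S(\alpha)|^{2^{d-1}}\leq\E_{x_1,\dots,x_{d-1}\in B_e^s}
\Bigl|\E_{x\in B_e^s}\psi\bigl(\alpha(G_{x_1,\dots,x_{d-1}}(x))\bigr)\Bigr|,\]
where $G_{x_1,\dots,x_{d-1}}$ is the $(d-1)$-fold difference of $G$. This
difference is $\Gamma(x_1,\dots,x_{d-1},x)$ plus a term independent of $x$, so
the right side is $W(e,\dots,e)$.

For the second inequality, suppose that the $a_i$ are not all equal, say
$a_1<e<a_2$. By induction on $\sum|a_i-e|$, it is enough to show that replacing
$(a_1,a_2)$ by $(a_1+1,a_2-1)$ does not increase $W$. Fix $x_3,\dots,x_d$, and
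put $n=a_1+a_2$. For $0\leq i\leq n$, consider the pairing
\[\langle x,y\rangle=\alpha(\Gamma(x,y,x_3,\dots,x_d))\qquad
(x\in B_i^s,\ y\in B_{n-i}^s).\]
Let $U_i\subseteq B_i^s$ be its left kernel and $r_i=s(i+1)-\dim U_i$ its rank.
The average of $\psi(\langle x,y\rangle)$ is $q^{-r_i}$, so we must show that
$r_{a_1+1}\geq r_{a_1}$.

Let $0<i<n$. A factor $u$ or $v$ can be moved from one side of the pairing to
the other, so we have a map
\[U_i\oplus U_i\to U_{i+1},\qquad(x,x')\mapsto ux-vx'.\]
An element of its kernel has the form $(vz,uz)$ with $z\in B_{i-1}^s$. Such a
$z$ pairs to zero with $vB_{n-i}^s+uB_{n-i}^s=B_{n-i+1}^s$, and so lies in
$U_{i-1}$. Therefore
\[2\dim U_i\leq\dim U_{i-1}+\dim U_{i+1},\]
and the sequence $r_i$ is concave. The symmetry of $\Gamma$ gives
$r_{a_1}=r_{a_2}$. As $a_1<a_1+1<a_2$, concavity gives $r_{a_1+1}\geq r_{a_1}$.
\end{proof}

The dimension count in this proof is the classical base-point-free pencil trick.
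For the next lemma we need two standard facts about affine varieties over
$\Omega$ (see \cite[Proposition I.7.1 and Theorem I.7.7]{hartshorne}).
\begin{enumerate}
\item[(D)] Intersecting a closed cone with the zero set of a form of positive
degree lowers its dimension by at most one.
\item[(B)] Let $V$ be irreducible of dimension $r$, and let $\phi$ be a
polynomial of degree at most $d$ that is not constant on $V$. Then the
components of $V\cap\{\phi=0\}$ have dimension $r-1$, and their degrees sum to
at most $d\deg V$.
\end{enumerate}
The proof combines Birch's restriction to the diagonal
\cite[Lemma 3.3]{birch} with the usual slicing argument for counting points
(compare \cite[Lemma 2.1]{bvy}).

\begin{lem}\label{lem:geom}
Let $m\geq0$, and let $L$ be a finite subset of a proper linear subspace of
$\Omega^R$, with $0\in L$. Put $D=s(d-1)$, and let $Z$ be the set of
$\mathbf{x}=(x_1,\dots,x_{d-1})\in B_m^D$ for which every column of
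$\Psi(\mathbf{x})$ lies in $L$. Then
\[|Z|\ll|L|^{R-1}|B_m|^{D-s+\sigma}.\]
\end{lem}

\begin{proof}
Put $f=D-s+\sigma$. The diagonal $x_1=\dots=x_{d-1}=x$ is defined by $D-s$
linear equations. On it $\Psi$ is a non-zero multiple of $\nabla G(x)$, and
$\nabla G(x)\,x=d\,G(x)$ by Euler's identity. We deduce two bounds.

First, every fibre of $\Psi$ has dimension at most $f$. For a matrix $C$,
consider the cone $\Psi(\mathbf{x})=z^{d-1}C$ in $\Omega^{D+1}$. Its dimension
exceeds that of $\Psi^{-1}(C)$. Its intersection with $z=0$ and the diagonal is
the set $\nabla G(x)=0$, which lies in $\Sing X$. By (D), the cone has dimension
at most $f+1$.

Second, choose a non-zero row vector $b$ that annihilates $L$, say with
$b_R\neq0$. Then $Z$ lies in the cone $V_b=\{b\Psi(\mathbf{x})=0\}$, and we
claim that $\dim V_b\leq f+R-1$. Intersect $V_b$ with the diagonal and with
$G_1(x)=\dots=G_{R-1}(x)=0$. At a point of the intersection we have $b\nabla
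G(x)=0$. Hence $bG(x)=0$, so $G_R(x)=0$ and $x\in\Sing X$. The claim follows
from (D).

We now show by induction on $r$ that every irreducible variety
$V\subseteq\Omega^D$ of dimension $r$ satisfies
\[|Z\cap V|\leq d^r(\deg V)\,|B_m|^{\min(r,f)}\,|L|^{\max(r-f,0)}.\]
This is clear for $r=0$. If $0<r\leq f$, some coordinate is non-constant on $V$,
and it takes at most $|B_m|$ values on $Z$. If $r>f$, then by the first bound
some entry of $\Psi$ is non-constant on $V$, and it takes at most $|L|$ values
on $Z$. In either case, split $Z\cap V$ according to the value taken, and apply
(B) and the induction hypothesis to each level set.

By (B), the degrees of the components of $V_b$ sum to at most $d^s$. Summing
over these components and using the second bound proves the lemma.
\end{proof}

For $m\geq0$, write $n=(d-1)m+\Delta$ and define the $\Fq$-vector space
\[L_m(\alpha)=\{h\in B_n^R:\alpha(yh)=0\text{ for all }y\in B_{N-n}\}.\]
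We say that $L_m(\alpha)$ is \emph{full} if it spans $\Omega^R$ over $\Omega$.
It is always full when $n>N$, since it is then the whole of $B_n^R$.

\begin{cor}\label{cor:weyl}
If $L_m(\alpha)$ is not full, then
\[|S(\alpha)|^{2^{d-1}}\ll|L_m(\alpha)|^{R-1}q^{-m(s-\sigma)}.\]
\end{cor}

\begin{proof}
We have $n\leq N$, so Lemma \ref{lem:weyl} bounds the left side by
$W(m,\dots,m,N-n)$. This is the proportion of $\mathbf{x}\in B_m^{s(d-1)}$ for
which every column of $\Psi(\mathbf{x})$ lies in $L_m(\alpha)$. Now apply Lemma
\ref{lem:geom}.
\end{proof}

\section{Dissection into major and minor arcs}

Call a non-zero binary form $g$ \emph{monic} if $g(t,1)$ is monic, and put
$|g|=q^{\deg g}$. Monic forms factor uniquely into monic irreducible forms. We
identify the latter with the places of $\K$, the form $v$ being the place
$\infty$.

A monic form $g$ is a \emph{denominator} of $\alpha$ if $\alpha$ vanishes on
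$gB_{N-\deg g}^R$. Every monic multiple of a denominator is a denominator, and
so is every monic form of degree greater than $N$. Let $\deg\alpha$ be the least
degree of a denominator of $\alpha$. The \emph{major arcs} are the $\alpha$ with
$\deg\alpha\leq e$, and the remaining $\alpha$ are the \emph{minor arcs}.

\begin{lem}\label{lem:gcd}
If $\deg\alpha\leq e$, then $\alpha$ has a denominator $g_\alpha$ that divides
all its denominators of degree at most $e$. In particular
$\deg g_\alpha=\deg\alpha$.
\end{lem}

\begin{proof}
It suffices to show that if $g$ and $g'$ are denominators of degree at most $e$,
then so is $\gcd(g,g')$. The multiples in $B_N$ of a non-zero form of degree
$j\leq N$ have codimension $j$. Since
$\deg\operatorname{lcm}(g,g')\leq2e\leq N$, the multiples of $g$ and of $g'$
together span a subspace of codimension
\[\deg g+\deg g'-\deg\operatorname{lcm}(g,g')=\deg\gcd(g,g').\]
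This subspace therefore consists of all the multiples of $\gcd(g,g')$.
\end{proof}

\section{Minor arc estimate}

\begin{lem}\label{lem:count}
Let $m\geq0$ and $n=(d-1)m+\Delta$. If $L_m(\alpha)$ is full, then
$\deg\alpha\leq Rn$. Moreover,
\[\sum_{\alpha:\,L_m(\alpha)\ \mathrm{full}}|L_m(\alpha)|^R\ll q^{R(R+1)(d-1)m}.\]
\end{lem}

\begin{proof}
Consider the pairs $(\alpha,H)$ in which $H$ is a non-singular $R\times R$
matrix with columns in $L_m(\alpha)$. For such a pair, $\alpha$ vanishes on
$HB_{N-n}^R$. This space contains $(\det H)B_{N-Rn}^R$, because
$(\det H)y=H(\operatorname{adj}H)y$. So a constant multiple of $\det H$ is a
denominator of $\alpha$ of degree $Rn$, which proves the first assertion.

We count the pairs in two ways. There are at most $q^{R^2(n+1)}$ matrices $H$.
For each of them, $HB_{N-n}^R$ has codimension at most $Rn$ in $B_N^R$, which
leaves at most $q^{Rn}$ choices of $\alpha$. On the other hand, if $L_m(\alpha)$
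is full, then every proper subspace of $\Omega^R$ meets it in a proper
$\Fq$-subspace, and so misses at least half of its elements. Choosing the
columns one at a time, we find at least $(|L_m(\alpha)|/2)^R$ matrices $H$. The
sum is therefore at most $2^Rq^{R^2+R(R+1)n}$.
\end{proof}

\begin{lem}\label{lem:tail}
Uniformly in $e\geq0$ and $Y\geq0$, we have
\[\sum_{\deg\alpha>Y}|S(\alpha)|\ll q^{-\delta Y}.\]
\end{lem}

\begin{proof}
Let $m(\alpha)$ be the least $m\geq0$ for which $L_m(\alpha)$ is full. We claim
that
\[|S(\alpha)|\ll|L_m(\alpha)|^R\,q^{-m(s-\sigma)/2^{d-1}}
\qquad\text{when }m=m(\alpha).\]
For $m=0$ this is trivial. For $m\geq1$ it follows from Corollary
\ref{cor:weyl} applied to $m-1$, since $v^{d-1}L_{m-1}(\alpha)\subseteq
L_m(\alpha)$. By Lemma \ref{lem:count} and the definition of $k$,
\[\sum_{m(\alpha)=m}|S(\alpha)|\ll q^{R(R+1)(d-1)m-m(s-\sigma)/2^{d-1}}
=q^{-km/2^{d-1}}.\]
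If $\deg\alpha>Y$, then $m(\alpha)>(Y-R\Delta)/(R(d-1))$ by the first assertion
of that lemma. It remains to sum a geometric series.
\end{proof}

\section{Major arc analysis}

For $x\in B_n$ and a place $w$, put $x_w=x/v^n$ if $w$ is finite, and
$x_\infty=x/u^n$. Then $x_w\in\Oo_w$, and $w^j$ divides $x$ if and only if
$\pi_w^j$ divides $x_w$. Put $G_w=F$ if $w$ is finite, and
$G_\infty=t^{-\Delta}F$. Then $G_w$ has coefficients in $\Oo_w$, and
$G(x)_w=G_w(x_w)$ for $x\in B_e^s$. Let $\lambda$ be the multiplicative function
on monic forms given by
\[\lambda(w^j)=|w|^{-j(s-R)}\,\#\{x\bmod\pi_w^j:G_w(x)\equiv0\bmod\pi_w^j\}.\]
It does not depend on $e$.

\begin{lem}\label{lem:local}
If $g$ is monic and $\deg g\leq e$, then the sum of $S(\alpha)$ over the
$\alpha$ having $g$ as a denominator is $\lambda(g)$.
\end{lem}

\begin{proof}
There are $|g|^R$ such $\alpha$. By orthogonality, the sum is $|g|^R$ times the
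proportion of $x\in B_e^s$ for which $g$ divides every coordinate of $G(x)$. The
map
\[B_e\to\prod_{w^j\|g}\Oo_w/\pi_w^j,\qquad x\mapsto(x_w)_w,\]
has kernel $gB_{e-\deg g}$, so it is surjective by a count of dimensions. The
proportion is therefore $\prod_{w^j\|g}|w|^{-jR}\lambda(w^j)$.
\end{proof}

\begin{lem}\label{lem:euler}
The limits $\lambda_w=\lim_{j\to\infty}\lambda(w^j)$ exist, their product over
all places converges absolutely, and
\[\sum_{\deg\alpha\leq e}S(\alpha)=\prod_w\lambda_w+O(q^{-\delta e}).\]
\end{lem}

\begin{proof}
Let $\A$ be the multiplicative function with
$\A(w^j)=\lambda(w^j)-\lambda(w^{j-1})$ for $j\geq1$, so that
$\lambda(g)=\sum_{g'\mid g}\A(g')$. When $\deg g\leq e$, Lemmas \ref{lem:gcd}
and \ref{lem:local} show that $\lambda(g)$ is the sum of $S(\alpha)$ over the
major arcs with $g_\alpha\mid g$. By M\"obius inversion,
\[\A(g)=\sum_{\alpha:\,g_\alpha=g}S(\alpha)\qquad(\deg g\leq e).\]
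Lemma \ref{lem:tail} now gives $\sum_{Y<\deg g\leq e}|\A(g)|\ll q^{-\delta Y}$
for every $e$. Since $\A$ does not depend on $e$, we may let $e\to\infty$ and
obtain
\[\sum_{\deg g>Y}|\A(g)|\ll q^{-\delta Y}.\]
Thus $\sum_g\A(g)$ converges absolutely, and equals its Euler product, whose
factors are $\sum_{j\geq0}\A(w^j)=\lambda_w$. The sum over the major arcs is
$\sum_{\deg g\leq e}\A(g)$, and the lemma follows on taking $Y=e$.
\end{proof}

\section{Singular series and singular integral}

By definition, $\prod_{w\neq\infty}\lambda_w=\SSS$. At infinity, substitute
$x=t\xi$ with $\xi\in\T^s$. The congruence $G_\infty(x)\equiv0\bmod\pi_\infty^j$
then says that $\ord F_i(\xi)<c-j$ for all $i$. Hence
\[\lambda(v^j)=q^{Rj}\vol\{\xi\in\T^s:\ord F_i(\xi)<-(j-c)\text{ for all }i\}.\]
So the limit $\J$ exists, and
\begin{equation}\label{eq:SJ}
\lambda_\infty=q^{Rc}\J,\qquad\prod_w\lambda_w=q^{Rc}\SSS\J.
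\end{equation}

For positivity we use Hensel's lemma in the following form
\cite[Chapter III, \S4.5]{bourbaki}. Let $\phi$ be a system of $R$ polynomials
in $R$ variables over $\Oo_w$, and let $a\in\Oo_w^R$. If $\det\nabla\phi(a)$ has
finite valuation $l$, and $\phi(a)\equiv0\bmod\pi_w^{2l+j}$ with $j\geq1$, then
$\phi$ has a zero congruent to $a$ modulo $\pi_w^{l+j}$.

\begin{lem}\label{lem:hensel}
Let $z\in\Oo_w^s$ be a non-singular point of $X$, and let $j\geq1$. There is a
constant $\kappa>0$ such that, for all large $i$, the congruence
$G_w(x)\equiv0\bmod\pi_w^i$ has at least $\kappa|w|^{i(s-R)}$ solutions with
$x\equiv z\bmod\pi_w^j$. In particular $\lambda_w>0$.
\end{lem}

\begin{proof}
Some $R\times R$ minor of $\nabla G_w(z)$, say the one in the first $R$
variables, has finite valuation $l$. Add arbitrary multiples of $\pi_w^{2l+j}$
to the last $s-R$ coordinates of $z$. The minor still has valuation $l$, and
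$G_w$ still vanishes modulo $\pi_w^{2l+j}$. Hensel's lemma in the first $R$
variables then gives a zero of $G_w$ congruent to $z$ modulo $\pi_w^j$. For
$i\geq2l+j$, these zeros occupy at least $|w|^{(i-2l-j)(s-R)}$ classes modulo
$\pi_w^i$.
\end{proof}

\section{Conclusion}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Lemma \ref{lem:tail} with $Y=e$, Lemma \ref{lem:euler} and \eqref{eq:SJ} give
\[\sum_\alpha S(\alpha)=q^{Rc}\SSS\J+O(q^{-\delta P}).\]
By \eqref{eq:orth}, this is the asymptotic formula. A non-singular point of
$X(\K_w)$ can be scaled into $\Oo_w^s$. If there is one at every place, then
every $\lambda_w$ is positive by Lemma \ref{lem:hensel}. An absolutely
convergent product of positive factors is positive, so $\SSS>0$ and $\J>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:wa}]
After multiplying all the $z_w$ by one element of $\K^\times$, we may assume
that $z_w\in\Oo_w^s$. Fix $j\geq1$ and let $e$ be large. Let $\chi$ be the
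indicator function of the $x\in B_e^s$ with $x_w\equiv z_w\bmod\pi_w^j$ for all
$w\in\Sigma$, and put
\[S'(\alpha)=\E_{x\in B_e^s}\chi(x)\,\psi\bigl(\alpha(G(x))\bigr).\]
These $x$ form a coset of a subspace, so $\chi$ is an average of functions
$\psi(\ell(x))$ with $\ell$ affine-linear. Differencing turns $\ell$ into a
constant. Hence Lemma \ref{lem:weyl}, and with it Lemma \ref{lem:tail}, holds
for $S'$.

Take $Y$ larger than the degrees of the places in $\Sigma$, take
$i\geq\max(Y,j)$, and put $g=\prod_{\deg w\leq Y}w^i$. Then $g$ is a denominator
of every $\alpha$ with $\deg\alpha\leq Y$. For $e\geq\deg g$, Lemma
\ref{lem:tail} and the proof of Lemma \ref{lem:local} give
\[\sum_\alpha S'(\alpha)=\prod_{w\in\Sigma}\lambda'(w^i)
\prod_{w\notin\Sigma,\ \deg w\leq Y}\lambda(w^i)+O(q^{-\delta Y}),\]
where $\lambda'(w^i)$ is defined like $\lambda(w^i)$, with the extra condition
$x\equiv z_w\bmod\pi_w^j$. By Lemmas \ref{lem:euler} and \ref{lem:hensel}, the
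main term exceeds a positive constant independent of $Y$, once $i$ is large in
terms of $Y$. Fixing $Y$ and then $i$ large enough, we see that for every large
$e$ there is a zero $x\in B_e^s$ of $G$ with $\chi(x)=1$.

Finally, choose a form $y$ of positive degree with $y_w\equiv1\bmod\pi_w^j$ for
all $w\in\Sigma$; a suitable power of any monic irreducible form outside
$\Sigma$ will do. Take $e=r\deg y$ with $r$ large. Then $x/y^r$ lies in $X(\K)$,
and is congruent to $z_w$ modulo $\pi_w^j$ for each $w\in\Sigma$. As $j$ was
arbitrary, the theorem follows.
\end{proof}

\end{document}
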